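\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cat{{}^\frown}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bf Approximation of norms on $\mathcal C(K)$ spaces\\ of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact space of finite Cantor--Bendixson height. We show that
every equivalent norm on $\mathcal C(K)$ is a limit of polyhedral norms, and
also of $C^\infty$ norms that depend locally on finitely many coordinates. The
same holds for every space built from the spaces $c_0(\Gamma)$ by finitely many
twisted sums and passages to subspaces. When $K$ is only $\sigma$-discrete, we
obtain a locally uniformly rotund norm on $\mathcal C(K)$ that is a limit of
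$C^\infty$ norms.
\end{abstract}

\section{Introduction}

On a separable Banach space, one smooth norm is enough to produce a dense set of
them. If there is an equivalent $C^k$ norm, then every equivalent norm can be
approximated by $C^k$ norms. This was proved for large classes of spaces by
Deville, Fonf and H\'ajek \cite{DFH1,DFH2}, who also obtained the polyhedral
analogue, and in general by H\'ajek and Talponen \cite{HT}. The corresponding
question for non-separable spaces is well known; see \cite[Problem 114]{HJ}.
Fabian, H\'ajek and Zizler \cite{FHZ} dealt with lattice norms on $c_0(\Gamma)$,
and Bible and Smith \cite{BS} with all equivalent norms on that space. Smith and
Troyanski \cite{ST} added further examples, including certain spaces
$\mathcal C(K)$ with $K$ of arbitrarily large height. The proofs in \cite{BS,ST}
expand functionals along a shrinking Markushevich basis or a shrinking system of
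projections.

Many spaces with very smooth norms have no such basis. H\'ajek and Haydon
\cite{HH} proved that $\mathcal C(K)$ has a $C^\infty$ norm whenever the compact
space $K$ is $\sigma$-discrete. They asked whether all equivalent norms on these
spaces can be approximated by $C^\infty$ norms, and singled out the locally
uniformly rotund (LUR) norm of \cite{HaydonLUR}. The results just quoted do not
decide this even when $K^{(3)}=\emptyset$. That case includes the
Johnson--Lindenstrauss space \cite{JL}, which is not weakly compactly generated,
and the Ciesielski--Pol space \cite{CP}, which has no bounded linear injection
into any $c_0(\Gamma)$. We settle the question for all compact spaces of finite
height.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be a compact space with $K^{(n)}=\emptyset$ for some $n\in\N$, and let
$X$ be a closed subspace of $\mathcal C(K)$. Then every equivalent norm on $X$
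can be approximated by polyhedral norms, and also by $C^\infty$ norms that depend
locally on finitely many coordinates.
\end{theorem}

The method comes from work on a different problem. Haydon, Molt\'o and Orihuela
\cite{HMO}, developing ideas from \cite{HaydonTrees,HaydonLUR}, construct LUR
norms as fixed points of a recursion. At each step they take the supremum of a
main term plus a small multiple of the same construction with one more coordinate
adjoined. Deville's lemma \cite[Lemma VII.1.1]{DGZ} then collects, one at a time,
enough coordinates to control a given vector. We use a recursion of this kind in
which all the main terms are \emph{affine}. Unfolding it gives a tree of affine
functions, of which only a finitely branching subtree matters at any one point,
and along each branch of that subtree the point is located to arbitrary accuracy.
This allows local polyhedral approximations to be patched together without loss
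of convexity. Finite height supplies the local approximations, through the
Lipschitz weak* Kadec--Klee property of Godefroy, Kalton and Lancien \cite{GKL}.
We do not know whether that property alone would suffice.

\medskip\noindent
{\bf Problem.} Suppose that the dual norm of $X$ is Lipschitz weak* Kadec--Klee,
in the sense of (\ref{KK}) below. Can every equivalent norm on $X$ be
approximated by $C^\infty$ norms?
\medskip

Our argument does not treat arbitrary norms when $K$ has infinite height. The
patching step, however, works for every $\sigma$-discrete $K$. In the last section
we deduce that $\mathcal C(K)$ then has an LUR norm which is a limit of $C^\infty$
norms. H\'ajek and Proch\'azka \cite{HP} constructed such norms, which are in
addition $C^1$, for ordinal intervals and for weakly compactly generated spaces
with a $C^\infty$ norm.

\section{Preliminaries}

Banach spaces are real, compact spaces are Hausdorff, and
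$\omega=\{0\}\cup\N$. We refer to \cite{DGZ} for background. A norm is
\emph{polyhedral} if the unit ball of every finite-dimensional subspace is a
polytope. A function \emph{depends locally on finitely many coordinates} (is LFC)
if near each point it is a function of finitely many bounded linear functionals.
For norms, smoothness and the LFC property are required only away from the origin.
We call an equivalent norm $p$ {\bf approximable} if, for every $\eps>0$, there
are a polyhedral norm and a $C^\infty$ LFC norm lying between $(1-\eps)p$ and
$(1+\eps)p$.

Throughout, $U$ is the open unit ball of $(X,\|\cdot\|)$, and the dual norm is also
written $\|\cdot\|$. A {\bf rigid boundary} for $\|\cdot\|$ consists of a set
$E\subset X^*$ and a function $\tau\colon E\to(0,1]$ such that
\begin{equation}\label{rigid}
\|x\|=\sup_{e\in E}e(x)\quad\text{and}\quad
\limsup_{e\in E}\,(1+\tau(e))\,e(x)<\|x\|\qquad(x\ne0).
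\end{equation}
The upper limit is taken along the cofinite filter, and is read as $0$ if $E$ is
finite. This strengthens a familiar sufficient condition for polyhedrality; see
\cite{FPST}. For $x\neq0$ it has two immediate consequences.
\begin{enumerate}
\item[(R1)] Only finitely many $e\in E$ satisfy $(1+\tau(e))e(x)\ge\|x\|$.
\item[(R2)] There is $\eta>0$ such that only finitely many $e\in E$ satisfy
$e(x)>\|x\|-\eta$.
\end{enumerate}
By (R2), near each non-zero point the norm is the maximum of finitely many
elements of $E$. The boundary is {\bf uniformly rigid} if $\tau$ can be taken
constant. Equivalently, there is $\kappa<1$ with
$\limsup_e e(x)\le\kappa\|x\|$ for all $x$.

It is convenient to approximate convex functions first and norms afterwards. A
convex function on $U$ is of \emph{type} I if it is locally the maximum of
finitely many continuous affine functions, and of \emph{type} II if it is
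$C^\infty$ and LFC. It is {\bf regular} if it is a uniform limit on $U$ of
functions of type I, and also of functions of type II. Regularity is preserved by
uniform limits, by multiplication by positive constants and by passage to the even
part. The next two lemmas are versions of standard arguments; compare
\cite{DFH2,HH,HT}.

\begin{lemma}\label{smooth}
Let $H$ be a Lipschitz convex function on $U$, let $(\ell_j)$ be an
equi-Lipschitz family of affine functions, and let $\delta$ and the $t_j$ be
positive numbers. Assume that
\begin{enumerate}
\item[\rm(i)] $\ell_j\le H+\delta$ on $U$ for all $j$;
\item[\rm(ii)] for each $x\in U$ and $\eta>0$, only finitely many $j$ satisfy
$\ell_j(x)>H(x)+\eta$;
\item[\rm(iii)] for each $x\in U$, some $j$ satisfies $\ell_j(x)>H(x)+t_j$.
\end{enumerate}
Then there are functions of types {\rm I} and {\rm II} between $H$ and
$H+\delta$.
\end{lemma}

\begin{proof}
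By (ii) and the Lipschitz assumptions, for each $\eta>0$ every point has a
neighbourhood on which all but finitely many $\ell_j$ are at most $H+\eta$.
Together with (i) and (iii), this shows that $\sup_j\ell_j$ is of type I and lies
in the required range.

Let $u\colon\R\to[0,\infty)$ be a convex $C^\infty$ function with $u=0$ on
$(-\infty,0]$, $u'>0$ on $(0,\infty)$ and $u(1)=1$. On the open convex set
$O=\{(x,t)\in U\times\R: t>H(x)\}$ put
$$
\Psi(x,t)=\sum_j u\Big(\frac{\ell_j(x)-t}{t_j}\Big).
$$
The sum is locally finite, so $\Psi$ is convex and $C^\infty$, and
$\partial\Psi/\partial t<0$ wherever $\Psi>0$. We have $\Psi(x,H(x)+\delta)=0$ by
(i), and $\Psi(x,t)>1$ for $t$ close to $H(x)$ by (iii). So there is a unique
$G(x)\in(H(x),H(x)+\delta)$ with $\Psi(x,G(x))=1$. By the implicit function
theorem $G$ is $C^\infty$, and locally it is a function of finitely many $\ell_j$.
Its epigraph is the convex set $\{\Psi\le1\}$.
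\end{proof}

\begin{lemma}\label{norms}
Let $\Phi$ be an even regular function on $U$ and let $c>\Phi(0)$. Assume that
$C=\{x\in U:\Phi(x)\le c\}$ is contained in $\frac12\overline U$. Then the
Minkowski functional of $C$ is an approximable norm. In particular, an equivalent
norm that is regular on $U$ is approximable.
\end{lemma}

\begin{proof}
Let $0<t<\frac14$ and $\delta=t(c-\Phi(0))$. Choose an even function $G$, of
either type, with $|G-\Phi|\le\delta$, and put $C'=\{x\in U:G(x)\le c\}$. The
inequality $\Phi((1-t)x)\le(1-t)\Phi(x)+t\Phi(0)$ gives
$$
(1-t)C\subset C'\subset(1-t)^{-1}C\subset\tfrac23\overline U .
$$
So $C'$ is the unit ball of an equivalent norm close to the given one, and $G=c$
on its boundary. If $G$ is of type I, each finite-dimensional section of $C'$ is
compact and locally polyhedral, hence a polytope. If $G$ is of type II, then
$G'(x)x\ge G(x)-G(0)>0$ on the boundary of $C'$, and the implicit function theorem
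shows that the norm is $C^\infty$ and LFC.
\end{proof}

Finally, let $f$ be a Lipschitz convex function on $X$. We say that $f$ is
{\bf tame} on a set $B$ if, for each $\eta>0$, there are finitely many continuous
affine minorants of $f$ whose maximum is at least $f-\eta$ on $B$. It is
{\bf locally tame} if it is tame on some ball around each point.

If $B$ is bounded and $\partial f(B)$ is relatively norm compact, then $f$ is tame
on $B$. Indeed, take a finite $\eta$-net of $\partial f(B)$ consisting of
functionals $w_i\in\partial f(x_i)$ with $x_i\in B$. If $x\in B$,
$w\in\partial f(x)$ and $\|w-w_i\|\le\eta$, then
$$
f(x)\le f(x_i)+w(x-x_i)\le f(x_i)+w_i(x-x_i)+\eta\operatorname{diam}B .
$$

\section{Construction of the approximating functions}

The passage from local to global approximation is contained in the following
result, whose proof occupies this section.

\begin{theorem}\label{patch}
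Assume that the norm of $X$ has a rigid boundary. Then
\begin{enumerate}
\item[\rm(a)] every locally tame Lipschitz convex function on $X$ is regular on
$U$;
\item[\rm(b)] $X$ has an equivalent norm that is both LUR and approximable.
\end{enumerate}
\end{theorem}

Let $(E,\tau)$ be the boundary. For each finite $B\subset E$ choose a non-empty
countable subset $N(B)$ of the closed unit ball of $X$ such that
$\|z\|=\sup_{y\in N(B)}z(y)$ for all $z\in\operatorname{span}B$. For finite
$A\subset E$, let $D(A)$ consist of the rational linear combinations of elements
of $\bigcup_{B\subset A}N(B)$ that have norm less than $2$. Fix an enumeration
$D(A)=\{y(A,k):k\in\N\}$, repetitions being allowed. Fix also a sequence
$(m_n,k_n,r_n)_{n\in\omega}$ of triples from
$\omega\times\N\times\{1/l:l\in\N\}$, with $m_n\le n$, in which every such triple
occurs infinitely often.

A \emph{node} is a finite sequence $s$ of elements of $E\cup\{*\}$, where $*$ is a
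new symbol and $\tau(*)=1$. We write $|s|$ for its length, $s|m$ for its initial
segment of length $m$, $s\cat b$ for its extension by $b$, and $A(s)$ for the set
of its entries that belong to $E$. When $|s|=n$ we put
$$
y_s=y\big(A(s|m_n),k_n\big),\qquad r_s=r_n,
$$
and define affine functions on $X$ by
$$
a_{s,e}(x)=e(x-y_s)\quad(e\in E),\qquad a_{s,*}(x)=r_s .
$$
At the node $s$ the point $x$ is thus compared with the vector $y_s$. The entry
$e$ records a functional that is large on $x-y_s$, and the entry $*$ records that
$x$ is close to $y_s$. For $x\in U$ we have
$$
M_s(x):=\max_b a_{s,b}(x)=\max\{\|x-y_s\|,r_s\}\le3,
$$
the maximum being attained because of (R2). Lastly, put
$\mu(s,b)=\tau(b)r_s/12$. The recursion is as follows.

\begin{lemma}\label{fixed}
There are convex $2$-Lipschitz functions $V_s\colon U\to(0,4]$, indexed by the
nodes, such that
\begin{equation}\label{rec}
V_s=\sup_{b\in E\cup\{*\}}\big[a_{s,b}+\mu(s,b)\,V_{s\cat b}\big].
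\end{equation}
\end{lemma}

\begin{proof}
The families of convex $2$-Lipschitz functions $V_s\colon U\to[0,4]$ form a
complete metric space under uniform convergence in $s$ and $x$. The right side of
(\ref{rec}) maps this space into itself and contracts distances by a factor of
$1/12$. The fixed point satisfies $V_s\ge M_s>0$.
\end{proof}

To unfold the recursion, define positive numbers $\lambda_s$ and affine functions
$\theta_s$ by
$$
\lambda_\emptyset=1,\quad\theta_\emptyset=0,\qquad
\lambda_{s\cat b}=\lambda_s\,\mu(s,b),\quad
\theta_{s\cat b}=\theta_s+\lambda_s\,a_{s,b}.
$$
Then $\lambda_s\le12^{-|s|}$ and each $\theta_s$ is $2$-Lipschitz. Write
$V=V_\emptyset$ and $W_s=\theta_s+\lambda_sV_s$. Equation (\ref{rec}) says that
$W_s=\sup_bW_{s\cat b}$, and so $\theta_s\le W_s\le V$ on $U$. For $x\in U$ put
$$
T(x)=\{s:\theta_s(x)+6\lambda_s\ge V(x)\},
$$
and call $s$ \emph{optimal} for $x$ if $W_s(x)=V(x)$. Optimal nodes belong to
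$T(x)$, and their initial segments are optimal. The next lemma takes over the role
that Deville's lemma has in \cite{HMO}.

\begin{lemma}\label{tree}
Let $x\in U$.
\begin{enumerate}
\item[\rm(a)] If $s\cat b\in T(x)$, then $s\in T(x)$ and
\begin{equation}\label{good}
a_{s,b}(x)\ge M_s(x)-\tfrac12\tau(b)r_s .
\end{equation}
For each $s$, only finitely many $b$ satisfy {\rm(\ref{good})}. Hence $T(x)$ is a
tree with finitely many nodes of each length.
\item[\rm(b)] The tree $T(x)$ has an infinite branch consisting of optimal nodes.
For each $n$ there is $d_n>0$ such that $W_s(x)\le V(x)-d_n$ for every non-optimal
node $s$ of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
$$
\theta_{s\cat b}(x)+6\lambda_{s\cat b}
=\theta_s(x)+\lambda_s\big[a_{s,b}(x)+\tfrac12\tau(b)r_s\big].
$$
The bracket is less than $6$, so $s\cat b\in T(x)$ implies $s\in T(x)$. Since
$V\ge W_s\ge\theta_s+\lambda_sM_s$, it also implies (\ref{good}). If $e\in E$
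satisfies (\ref{good}), then $e(x-y_s)\ge r_s/2$. Hence $x\ne y_s$ and
$$
(1+\tau(e))\,e(x-y_s)\ge e(x-y_s)+\tfrac12\tau(e)r_s\ge\|x-y_s\| .
$$
By (R1) there are only finitely many such $e$.

(b) If $b$ fails (\ref{good}), the corresponding term in (\ref{rec}) is less than
$M_s(x)$ at $x$. On the other hand $V_s(x)>M_s(x)$, because the maximum defining
$M_s(x)$ is attained and the functions $V_{s\cat b}$ are positive. So the supremum
in (\ref{rec}) is attained at $x$, and the terms that do not attain it stay a
positive distance below it. In particular, every optimal node has an optimal
immediate successor, which gives the branch. The numbers $d_n$ are obtained by
induction: a non-optimal node $s\cat b$ either extends a non-optimal node, and then
$W_{s\cat b}(x)\le W_s(x)\le V(x)-d_{|s|}$, or extends one of the finitely many
optimal nodes of length $|s|$.
\end{proof}

We now show that a branch collects enough functionals to locate $x$. The argument
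is in the spirit of Godefroy's theorem on separable boundaries \cite{Godefroy}.

\begin{lemma}\label{locate}
Let $x\in U$ and let $\sigma=(\sigma_n)_{n\in\omega}$ be an infinite branch of
$T(x)$. For each $r=1/l$ there are infinitely many $n$ such that
$$
r_{\sigma|n}=r\qquad\text{and}\qquad\|x-y_{\sigma|n}\|<r/2 .
$$
\end{lemma}

\begin{proof}
Put $E_0=\bigcup_mA(\sigma|m)$ and $D=\bigcup_mD(A(\sigma|m))$, and let $Y$ be the
closed linear span of $D$. Then $D$ is dense in $Y\cap2U$, and $\|z|_Y\|=\|z\|$ for
all $z\in\operatorname{span}E_0$. By the choice of the triples $(m_n,k_n,r_n)$, for
each $y\in D$ and each $r$ there are infinitely many $n$ with $y_{\sigma|n}=y$ and
$r_{\sigma|n}=r$. So it is enough to prove that $x\in Y$. Suppose that this is
false.

Let $y\in D$, let $r<\frac23\|x-y\|$, and choose $n$ as above. Then
$b=\sigma_n$ satisfies (\ref{good}) with $s=\sigma|n$, whereas $*$ does not. Thus
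$\sigma_n\in E_0$ and $\sigma_n(x-y)\ge\|x-y\|-r/2$. Letting $r\to0$ and using the
density of $D$, we obtain
\begin{equation}\label{norming}
\|x-y\|=\sup_{e\in E_0}e(x-y)\qquad(y\in Y\cap2U).
\end{equation}
Ekeland's variational principle \cite{Ekeland} gives $y_0\in Y$ with
$\|x-y_0\|\le\|x\|$, whence $y_0\in2U$, and
\begin{equation}\label{ek}
\|x-y\|\ge\|x-y_0\|-\tfrac12\|y-y_0\|\qquad(y\in Y).
\end{equation}
By (\ref{norming}) and (R2), the set $F=\{e\in E_0:e(x-y_0)=\|x-y_0\|\}$ is finite
and non-empty, and for some $\eta>0$ all other $e\in E_0$ satisfy
$e(x-y_0)\le\|x-y_0\|-\eta$.

The functional $z\mapsto z(x-y_0)/\|x-y_0\|$ on $\operatorname{span}F$ has norm at
most $1$. Since $Y$ norms this finite-dimensional space, Helly's theorem yields
$v\in Y$ with $\|v\|<2$ and $e(v)=1$ for all $e\in F$. For small $t>0$, equation
(\ref{norming}) now gives
$$
\|x-y_0-tv\|=\|x-y_0\|-t<\|x-y_0\|-\tfrac12\|tv\|,
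$$
which contradicts (\ref{ek}).
\end{proof}

The two parts of Theorem~\ref{patch} come from the following two properties of $V$.

\begin{lemma}\label{regular}
If $f$ is a locally tame Lipschitz convex function on $X$, then $f+V$ is regular
on $U$.
\end{lemma}

\begin{proof}
For $y\in X$, let $\rho(y)$ be half the supremum of those $r\in(0,1]$ for which $f$
is tame on the open ball $B(y,r)$. Then $f$ is tame on $B(y,\rho(y))$. If $f$ is
tame on $B(x,r)$ with $r\le1$, and $\|x-y\|<r/4$, then
$\rho(y)\ge3r/8>\|x-y\|$. Thus
\begin{equation}\label{near}
x\in B(y,\rho(y))\quad\text{whenever $y$ is close enough to $x$.}
\end{equation}
For each node $s$, choose a finite set $L_s$ of continuous affine minorants of $f$
whose maximum is at least $f-\lambda_s$ on $B(y_s,\rho(y_s))$.

Fix $N\in\N$. We apply Lemma~\ref{smooth} to $H=f+V$ and the affine functions
$$
\ell_{s,g}=g+\theta_s+6\lambda_s\qquad(|s|\ge N,\ g\in L_s),
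$$
with $t_{s,g}=\lambda_s/2$ and $\delta=6\cdot12^{-N}$. These functions are
equi-Lipschitz, because the slope of an affine minorant of $f$ is bounded by the
Lipschitz constant of $f$. Since $g\le f$ and $\theta_s\le V$, we have
$\ell_{s,g}\le H+6\cdot12^{-|s|}$ on $U$, which gives (i). Moreover,
$\ell_{s,g}(x)>H(x)$ implies $s\in T(x)$. By Lemma~\ref{tree}(a) this happens for
only finitely many $s$ of each length, and (ii) follows.

For (iii), let $x\in U$ and take a branch of nodes optimal for $x$. By
Lemma~\ref{locate} and (\ref{near}), it contains a node $s$ with $|s|\ge N$ and
$x\in B(y_s,\rho(y_s))$. Optimality gives $\theta_s(x)\ge V(x)-4\lambda_s$. So some
$g\in L_s$ satisfies
$$
\ell_{s,g}(x)\ge f(x)-\lambda_s+V(x)-4\lambda_s+6\lambda_s=H(x)+\lambda_s .
$$
As $N$ was arbitrary, $H$ is regular.
\end{proof}

\begin{lemma}\label{luc}
Let $x$ and $x_i$ $(i\in\N)$ belong to $U$ and assume that
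$$
\delta_i:=V(x)+V(x_i)-2V\big(\tfrac12(x+x_i)\big)\to0 .
$$
Then $\|x_i-x\|\to0$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence converging to $x$. Let $\sigma^i$ be a branch of
nodes optimal for $\frac12(x+x_i)$. If $s$ is an initial segment of $\sigma^i$, the
convexity of $W_s$ gives
\begin{equation}\label{defect}
\big(V(x)-W_s(x)\big)+\big(V(x_i)-W_s(x_i)\big)\le\delta_i ,
\end{equation}
and both terms on the left are non-negative. By Lemma~\ref{tree}(b), for fixed $n$
and large $i$ the node $\sigma^i|n$ is one of the finitely many nodes of length $n$
that are optimal for $x$. Passing to a subsequence, we may assume that there is a
branch $\sigma$ of $T(x)$ with $\sigma^i|n=\sigma|n$ whenever $i\ge n$. If
$s=\sigma|n$ and $i$ is large enough, then (\ref{defect}) yields
$$
\theta_s(x_i)+6\lambda_s\ge W_s(x_i)+2\lambda_s\ge V(x_i).
$$
So each initial segment of $\sigma$ lies in $T(x_i)$ for all large $i$.

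Given $r=1/l$, use Lemma~\ref{locate} to choose $s=\sigma|n$ with $r_s=r$ and
$\|x-y_s\|<r/2$. No $e\in E$ satisfies (\ref{good}) at $x$, so $\sigma_n=*$. For
large $i$ we have $s\cat*\in T(x_i)$, and (\ref{good}) at $x_i$ gives
$\|x_i-y_s\|\le3r/2$. Hence $\|x_i-x\|<2r$.
\end{proof}

We can now finish the proof of Theorem~\ref{patch}. If $f$ is locally tame, then
$f+\eps V=\eps(\eps^{-1}f+V)$ is regular for every $\eps>0$, by
Lemma~\ref{regular}. Since $V$ is bounded, (a) follows.

For (b), take $f=\max\{\|\cdot\|,\frac14\}$, which is locally tame by (R2), and
let $\Phi$ be the even part of the regular function $f+V/40$. Then
$\Phi(0)<\frac12$ and $\Phi\ge\|\cdot\|$. By Lemma~\ref{norms}, the Minkowski
functional $q$ of $\{\Phi\le\frac12\}$ is an approximable norm. Suppose that
$q(x)=q(x_i)=1$ and $q(x+x_i)\to2$. Since $\Phi$ is Lipschitz and equals $\frac12$
on the unit sphere of $q$, we have
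$$
\Phi(x)+\Phi(x_i)-2\Phi\big(\tfrac12(x+x_i)\big)\to0 .
$$
The same then holds for each of the convex summands of $\Phi$, and in particular
for $V$. By Lemma~\ref{luc}, $x_i\to x$. Thus $q$ is LUR.

\section{Uniform rigidity and finite height}

To apply Theorem~\ref{patch} to an arbitrary norm, we must first approximate that
norm by locally tame functions. This can be done when $\tau$ is constant.

\begin{theorem}\label{uniform}
If some equivalent norm on $X$ has a uniformly rigid boundary, then every
equivalent norm on $X$ is approximable.
\end{theorem}

Let $\|\cdot\|$ be the norm with the uniformly rigid boundary $(E,\tau)$, and put
$\kappa=1/(1+\tau)$ and $c=(1-\kappa)/2$. The first lemma says that the dual norm
is Lipschitz weak* Kadec--Klee. For $\mathcal C(K)$ spaces of finite height,
estimates of this kind go back to \cite{Lancien,GKL}.

\begin{lemma}\label{kk}
If a bounded family $(w_\alpha)$ in $X^*$ converges weak* to $w$ along an
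ultrafilter, then, with limits taken along that ultrafilter,
\begin{equation}\label{KK}
\lim\|w_\alpha\|\ge\|w\|+c\,\lim\|w_\alpha-w\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|x\|=1$. By (R1), the set $F=\{e\in E:e(x)\ge\kappa\}$ is finite. Let $Z$ be
the intersection of the kernels of $w$ and of the elements of $F$. If $h\in Z$ and
$\|h\|\le1-\kappa$, then $e(x+h)\le1$ for all $e\in E$, that is, $\|x+h\|\le1$.
Writing $v_\alpha=w_\alpha-w$, we deduce that
$$
\|w_\alpha\|\ge w_\alpha(x)+(1-\kappa)\|v_\alpha|_Z\| .
$$
Choose $z_\alpha\in Z^\perp$ with $\|v_\alpha-z_\alpha\|=\|v_\alpha|_Z\|$. The
$z_\alpha$ are bounded and $Z^\perp$ is finite-dimensional, so they converge in
norm to some $z$. Then $z_\alpha-v_\alpha\to z$ weak*, whence
$\|z\|\le\lim\|v_\alpha|_Z\|$ and $\lim\|v_\alpha\|\le2\lim\|v_\alpha|_Z\|$. Thus
$\lim\|w_\alpha\|\ge w(x)+c\lim\|v_\alpha\|$, and we take the supremum over $x$.
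\end{proof}

\begin{lemma}\label{flat}
Let $S$ be a non-empty weak* compact subset of $X^*$ and let $\eps>0$. Then the
Lipschitz convex function
$$
f_\eps(x)=\sup_{w\in S}\big(w(x)-\eps\|w\|\big)
$$
is tame on every ball of radius $c\eps$.
\end{lemma}

\begin{proof}
Suppose that $f_\eps$ is not tame on $B(y,c\eps)$. Then there is $\eta>0$ with the
following property. For each non-empty finite $F\subset S$ there are
$x_F\in B(y,c\eps)$ and $w_F\in S$ such that
$$
w_F(x_F)-\eps\|w_F\|>w(x_F)-\eps\|w\|+\eta\qquad(w\in F).
$$
Take an ultrafilter on the set of these $F$ that contains $\{F:v\in F\}$ for every
$v\in S$, and let $w\in S$ be the weak* limit of $(w_F)$. Since $w\in F$ for almost
all $F$, we obtain
$$
\eta\le\lim\Big[(w_F-w)(y)+c\eps\|w_F-w\|-\eps\big(\|w_F\|-\|w\|\big)\Big].
$$
By (\ref{KK}) the right side is at most $0$, a contradiction.
\end{proof}

To prove Theorem~\ref{uniform}, let $p$ be an equivalent norm and let $S$ be its
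dual unit ball. The functions $f_\eps$ converge uniformly to $p$ as $\eps\to0$.
They are regular by Lemma~\ref{flat} and Theorem~\ref{patch}(a). So $p$ is regular,
and hence approximable by Lemma~\ref{norms}.

It remains to identify spaces to which the theorem applies.

\begin{proposition}\label{class}
Let $\mathcal R$ be the class of Banach spaces having an equivalent norm with a
uniformly rigid boundary.
\begin{enumerate}
\item[\rm(a)] $\mathcal R$ contains every $c_0(\Gamma)$, and every $\mathcal C(K)$
with $K$ of finite height.
\item[\rm(b)] Closed subspaces of members of $\mathcal R$ belong to $\mathcal R$.
\item[\rm(c)] If $Y$ and $X/Y$ belong to $\mathcal R$, then so does $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $c_0(\Gamma)$ take the coordinate functionals and their negatives. If $K$
has finite height, let $h(t)$ be the integer with
$t\in K^{(h(t))}\setminus K^{(h(t)+1)}$, and put
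$$
E=\{\pm2^{h(t)}\delta_t:t\in K\},\qquad\|x\|=\sup_{t\in K}2^{h(t)}|x(t)| .
$$
All points $t'\ne t$ close enough to $t$ satisfy $h(t')\le h(t)-1$. So along a free
ultrafilter on $K$ with limit $t$ we have
$\lim2^{h(t')}|x(t')|\le2^{h(t)-1}|x(t)|$. Hence
$\limsup_e e(x)\le\frac12\|x\|$.

(b) Restrict the elements of the boundary to the subspace.

(c) Let $E_1$ and $E_2$ be uniformly rigid boundaries for norms $\|\cdot\|_1$ on $Y$
and $\|\cdot\|_2$ on $X/Y$, with a common constant $\kappa\in(0,1)$, and let $Q$ be
the quotient map. Extend the functionals $e\in E_1$ to a bounded family $(\tilde e)$
in $X^*$. For $\Lambda>0$ put
$$
E=\{\pm\tilde e:e\in E_1\}\cup\{\pm\Lambda\,e\circ Q:e\in E_2\},\qquad
\|x\|=\sup_{e\in E}e(x).
$$
There is a constant $C$, independent of $\Lambda$, such that for each $x\in X$ we
can find $y\in Y$ for which both the original norm of $x-y$ and
$\sup_{e\in E_1}|\tilde e(x-y)|$ are at most $C\|Qx\|_2$. Since
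$\|Qx\|_2\le\|x\|/\Lambda$, we have $\|y\|_1\le(1+C/\Lambda)\|x\|$. It follows that
$\|\cdot\|$ is an equivalent norm and that
$$
\limsup_{e\in E_1}|\tilde e(x)|\le\kappa\|y\|_1+C\|Qx\|_2
\le(\kappa+2C/\Lambda)\|x\| .
$$
The upper limit over the remaining part of $E$ is at most $\kappa\|x\|$. So $E$ is
uniformly rigid when $\Lambda$ is large.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{uniform} and parts (a) and (b) of the
proposition. Part (c) extends its conclusion to iterated twisted sums of the spaces
$c_0(\Gamma)$ and their subspaces.

\section{LUR norms for the $\sigma$-discrete case}

A compact space is \emph{$\sigma$-discrete} if it is a countable union of
relatively discrete subsets. Such a space is scattered, by Baire's theorem, but its
height may be uncountable. Lemma~\ref{flat} is no longer available here, while
Theorem~\ref{patch} still is.

\begin{theorem}\label{sigma}
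Let $K$ be a $\sigma$-discrete compact space.
\begin{enumerate}
\item[\rm(a)] $\mathcal C(K)$ has an equivalent LUR norm that is approximable.
\item[\rm(b)] Every equivalent norm on $\mathcal C(K)$ that is $C^2$ or LFC is
approximable.
\end{enumerate}
\end{theorem}

The weights in the next lemma are a small modification of those used in \cite{HH}.

\begin{lemma}\label{weights}
If $K$ is $\sigma$-discrete, then some equivalent norm on $\mathcal C(K)$ has a
rigid boundary.
\end{lemma}

\begin{proof}
Write $K$ as the disjoint union of discrete sets $D_n$ $(n\in\N)$, and define
$n(t)$ by $t\in D_{n(t)}$. Each point of $D_n$ is isolated in $\overline{D_n}$, so
the set $D_n'=\overline{D_n}\setminus D_n$ is closed. Put
$$
\beta(t)=1+\sum_{n=1}^\infty2^{-n}
\big({\bf 1}_{\overline{D_n}}(t)+{\bf 1}_{D_n'}(t)\big),\qquad
\tau(t)=\tfrac16\,2^{-n(t)} .
$$
Then $1\le\beta\le3$ and $\tau(t)\beta(t)<2^{-n(t)}$.

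Let $t'\to t$ along a free ultrafilter on $K$. The limit of each indicator function
in the series is at most its value at $t$. Almost all $t'$ lie outside
$\overline{D_{n(t)}}$, so $\lim\beta(t')\le\beta(t)-2^{-n(t)}$. If
$n(t')\to\infty$, then $\tau(t')\to0$. Otherwise almost all $t'$ belong to a single
$D_m$. In that case $t\in D_m'$ and $t'\notin D_m'$, so the bound on
$\lim\beta(t')$ improves by $2^{-m}$, which exceeds $\tau(t')\beta(t')$. In both
cases
$$
\lim\,(1+\tau(t'))\beta(t')\le\beta(t)-2^{-n(t)} .
$$
Put $\|x\|=\sup_t\beta(t)|x(t)|$. If $x\ne0$, then
$\lim(1+\tau(t'))\beta(t')|x(t')|<\|x\|$ along every free ultrafilter, whether or
not $x(t)=0$. An upper limit along the cofinite filter is a limit along some free
ultrafilter. So (\ref{rigid}) holds for $E=\{\pm\beta(t)\delta_t:t\in K\}$, with
$\pm\beta(t)\delta_t$ assigned the value $\tau(t)$.
\end{proof}

Part (a) of Theorem~\ref{sigma} is now a case of Theorem~\ref{patch}(b).

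For part (b), let $p$ be the given norm and let $\eps>0$. Choose a non-decreasing
convex $C^\infty$ function $\varphi$ on $[0,\infty)$ that is constant near $0$ and
satisfies $|\varphi(t)-t|\le\eps$. Then $f=\varphi\circ p$ is Lipschitz and convex.
If $p$ is LFC, the subgradients of $f$ near any point form a bounded subset of a
finite-dimensional space. If $p$ is $C^2$, then so is $f$, and we use a theorem of
H\'ajek \cite{Hajek}: for scattered $K$, a real function on $\mathcal C(K)$ with
locally uniformly continuous Fr\'echet derivative has locally compact derivative.
In either case each point has a neighbourhood $B$ with $\partial f(B)$ relatively
compact. So $f$ is locally tame, and hence regular by Theorem~\ref{patch}(a).
Letting $\eps\to0$ and applying Lemma~\ref{norms}, we conclude that $p$ is
approximable.

\end{document}
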